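\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q_\gamma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\title[Harnack estimates by comparison]{Li-Yau and Harnack estimates by comparison with a subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack inequality of Jeffres and Li for positive viscosity solutions of homogeneous uniformly parabolic equations on Euclidean space and flat tori. The lower bound in that inequality, maximized over the earlier point, is a subsolution with the same initial values as the solution. The estimate therefore follows from the ordinary comparison principle. A similar envelope gives their estimates for isotropic diffusions on closed weighted manifolds with nonnegative Bakry-\'Emery curvature. One argument covers the singular, degree-one, and degenerate ranges, and it uses no regularity theory.
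\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A parabolic Harnack inequality bounds a positive solution from below by its value at an earlier time and another point. For the heat equation on a complete manifold $(M^n,g)$ with $\Ric\geq0$, the sharp form is due to Li and Yau~\cite{LY}. They showed that $v=\log u$ satisfies $v_t-|\nabla v|^2+\frac{n}{2t}\geq0$, and deduced by integration that
\begin{equation}\label{eq:LY}
 u(x,t)\geq u(y,s)\Bigl(\frac st\Bigr)^{\frac n2}
 \exp\Bigl(-\frac{d(x,y)^2}{4(t-s)}\Bigr),\qquad 0<s<t.
\end{equation}
The analogous differential inequalities for the porous medium and $p$-heat equations are due to Aronson and B\'enilan~\cite{AB79} and to Esteban and V\'azquez~\cite{EV}. Auchmuty and Bao~\cite{AB94} integrated them. On manifolds, see Kotschwar and Ni~\cite{KN} and Wang~\cite{Wang}.

These arguments differentiate the equation, which a viscosity solution does not permit. Banerjee, Garofalo, and Mahmoudian~\cite{BGM} dealt with this for the normalized $p$-Laplacian by constructing smooth approximating flows. Andrews, Hauer, and Slegers~\cite{AHS1} introduced a maximum principle in two space-time points that yields inequalities like \eqref{eq:LY} directly. Jeffres and Li~\cite{JL} extended that method to viscosity solutions of several nonlinear equations, and it is applied to the doubly nonlinear equation in~\cite{AHS2}. Both papers rely on a version of the theorem on sums with two time variables.

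Our aim is a simpler proof of the main estimate of~\cite{JL}. It concerns the equation
\begin{equation}\label{eq:F}
 u_t=F(D^2u),
\end{equation}
where $F\colon\Sym(n)\to\R$ is continuous and, for some $0<\lambda\leq\Lambda$,
\begin{equation}\label{eq:structure}
 F(aX)=aF(X),\qquad
 \lambda\tr Y\leq F(X+Y)-F(X)\leq\Lambda\tr Y
\end{equation}
whenever $a\geq0$, $X,Y\in\Sym(n)$, and $Y\geq0$. Throughout, a first-order inequality means that the inequality holds for each $C^1$ function touching the unknown from below.

\begin{theorem}\label{thm:flat}
Let $M$ be $\R^n$ or a flat torus, let $F$ satisfy \eqref{eq:structure}, and put $C=\frac{n\Lambda}{2\lambda}$. Let $u$ be a positive continuous viscosity solution of \eqref{eq:F} on $M\times(0,T)$ that is bounded on $M\times[a,b]$ whenever $0<a<b<T$. Then
\begin{equation}\label{eq:harnack}
 u(x,t)\geq u(y,s)\Bigl(\frac st\Bigr)^{C}
 \exp\Bigl(-\frac{d(x,y)^2}{4\lambda(t-s)}\Bigr)
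\end{equation}
for $x,y\in M$ and $0<s<t<T$, and $v=\log u$ satisfies
\begin{equation}\label{eq:diff}
 v_t-\lambda|Dv|^2+\frac Ct\geq0 .
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{JL}, without the hypothesis of uniform continuity made there. To prove it, we tie the two times together by $\frac1s-\frac1t=\varepsilon$ and let $w(x,t)$ be the supremum over $y$ of the right-hand side of \eqref{eq:harnack}. A dilation turns each upper test for $w$ into an upper test for $u$, and the chain rule then shows that $w$ is a subsolution. Since $w$ and $u$ have the same initial values, $w\leq u$.

The other estimates in the introduction of~\cite{JL} concern a closed connected weighted manifold $(M^n,g,e^{-f}d\mu_g)$, with $f$ smooth, and the operators
\[
 \Q[u]=|\nabla u|^{\gamma-1}\Bigl(B\Delta u-B\langle\nabla f,\nabla u\rangle
 +(A-B)\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}\Bigr),
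\]
where $A>0$, $B\geq0$, and $\gamma>0$. Fix $n\leq N<\infty$. The curvature hypothesis is that
\begin{equation}\label{eq:curv}
 B=0\qquad\text{or}\qquad
 \Ric+\nabla^2f-\frac{df\otimes df}{N-n}\geq0 .
\end{equation}
For $N=n$, the second alternative means that $f$ is constant and $\Ric\geq0$. Assuming that $\nu:=2A+(\gamma-1)(N-1)B$ is positive, we set
\[
 \kappa=\frac1\nu\Bigl(\frac A\gamma+(N-1)B\Bigr),\qquad
 r=1-(\gamma-1)\kappa=\frac{A(\gamma+1)}{\gamma\nu},\qquad
 \theta=\frac{\gamma-1}{\gamma},
\]
and
\[
 \Phi(z)=\begin{cases}z^\theta/\theta,&\gamma\neq1,\\ \log z,&\gamma=1,\end{cases}
 \qquad
 c(\ell,s,t)=\frac{\gamma}{\gamma+1}
 \Bigl(\frac{\ell^{\gamma+1}}{\nu(t^r-s^r)}\Bigr)^{\frac1\gamma}.
\]

\begin{theorem}\label{thm:iso}
Assume \eqref{eq:curv} and $\nu>0$, and let $u\in C(M\times[0,T))$ be a positive viscosity solution of $u_t=\Q[u]$. Then
\begin{equation}\label{eq:iso-harnack}
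 \Phi\bigl(t^\kappa u(x,t)\bigr)\geq
 \Phi\bigl(s^\kappa u(y,s)\bigr)-c\bigl(d(x,y),s,t\bigr)
\end{equation}
for $x,y\in M$ and $0<s<t<T$, and $v=\Phi(u)$ satisfies
\begin{equation}\label{eq:iso-diff}
 v_t-\frac A\gamma|\nabla v|^{\gamma+1}+\frac\kappa t\,u^\theta\geq0 .
\end{equation}
Where $u$ is $C^2$ and $\nabla u\neq0$, this says that $\Q[v]\geq-\frac\kappa t$.
\end{theorem}

The cases $\gamma=1$ and $\gamma\neq1$ are Proposition~1.4 and Theorem~1.5 of~\cite{JL}. The choices $(\gamma,A,B)=(1,p-1,1)$, $(1,1,0)$, and $(p-1,p-1,1)$ give Theorems~1.2, 1.3, and~1.6 there, for the normalized $p$-Laplacian, the normalized infinity Laplacian, and the weighted $p$-Laplacian. We do not treat the further results in Sections~6 and~7 of~\cite{JL}, on negative curvature bounds and on general $F$ over curved manifolds.

The simplification comes from separating two tasks. The nonsmoothness of $u$ is left to the standard comparison principle, which holds for every continuous degenerate elliptic $F$ and involves neither homogeneity nor the constants in \eqref{eq:harnack}. The Harnack estimate itself becomes a calculation with one smooth test function. For Theorem~\ref{thm:flat}, this removes the jets at two independent times, the matrix inequality and its Pucci minimizer, and the analysis of penalized minima on an unbounded domain. For Theorem~\ref{thm:iso}, it removes the regularization of the cost and the Lipschitz estimates used in~\cite{JL} when $\gamma<1$.

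Several ideas are borrowed. Proving an inequality by showing that an envelope is a sub- or supersolution is the method of Alvarez, Lasry, and Lions~\cite{ALL} for convexity; Ishige, Liu, and Salani~\cite{ILS} use it with space-time envelopes. Moving test functions through a sup-convolution is standard; see \cite[Appendix]{CIL}. For linear diffusions, the interplay of the Hopf-Lax formula with curvature bounds and Harnack inequalities is studied in~\cite{BGL,Kuwada,MS}. The relation between $s$ and $t$ comes from the Appell transformation~\cite{Appell}; see Remark~\ref{rem:appell}. Our dilation factors are the ratios of the endpoint weights in~\cite{AHS1,JL}, and the second variation calculation follows~\cite{AC,JL}. What we add is the subsolution property of the two envelopes below.

Section~\ref{sec:prelim} collects the comparison principles. Theorem~\ref{thm:flat} is proved in Section~\ref{sec:flat}, using only subsection~\ref{sub:euclid}. Theorem~\ref{thm:iso} is proved in Section~\ref{sec:iso}.

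\section{Preliminaries}\label{sec:prelim}

\subsection{Viscosity solutions and comparison in a ball}\label{sub:euclid}

An upper test for a function is a $C^2$ function of space and time that touches it locally from above at an interior point. Lower tests touch from below. An upper semicontinuous function is a subsolution of \eqref{eq:F} if $\phi_t\leq F(D^2\phi)$ at the contact point of each upper test $\phi$. Supersolutions are defined symmetrically, and a solution is both. We use the following case of \cite[Theorem~8.2]{CIL}.

\begin{lemma}\label{lem:ball}
Let $\Omega\subset\R^n$ be an open ball, and let $F\colon\Sym(n)\to\R$ be continuous and nondecreasing. Let $u_1,u_2\in C(\overline\Omega\times[0,b])$ be a subsolution and a supersolution of \eqref{eq:F} in $\Omega\times(0,b)$. If $u_1\leq u_2$ at $t=0$ and $u_1\leq0\leq u_2$ on $\partial\Omega\times[0,b]$, then $u_1\leq u_2$ in $\Omega\times[0,b)$.
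\end{lemma}

\subsection{Second variation of distance}\label{sub:variation}

For the rest of this section, $M$ is a closed connected weighted manifold satisfying \eqref{eq:curv}. We write $\Q(x,p,X)$ for the value of the operator at a point $x$ where the gradient is $p\neq0$ and the Hessian is $X$.

Let $d_0=d(x_0,y_0)>0$, and let $\alpha\colon[0,d_0]\to M$ be a unit-speed minimizing geodesic from $y_0$ to $x_0$. A parallel orthonormal frame $e_1,\dots,e_n$ with $e_n=\alpha'$ identifies the tangent spaces along $\alpha$ with $\R^n$. For small $\xi,\zeta\in\R^n$, let $\rho(\xi,\zeta)$ be the length of the curve
\[
 \ell\longmapsto\exp_{\alpha(\ell)}
 \Bigl(\frac{\ell}{d_0}\,\xi+\Bigl(1-\frac{\ell}{d_0}\Bigr)\zeta\Bigr),
 \qquad 0\leq\ell\leq d_0 .
\]
The speed does not vanish, so $\rho$ is smooth near the origin. Moreover,
\begin{equation}\label{eq:rho}
 \rho(\xi,\zeta)\geq d(\exp_{x_0}\xi,\exp_{y_0}\zeta),\qquad
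 \rho(0,0)=d_0,\qquad D_\xi\rho(0,0)=e_n=-D_\zeta\rho(0,0).
\end{equation}

\begin{lemma}\label{lem:variation}
Let $k\geq1$, and let $h$ be $C^2$ near $d_0$ with $q=h'(d_0)>0$. Let $H$ be the Hessian of $\zeta\mapsto h(\rho(k\zeta,\zeta))$ at $0$. If $Y\leq k^2X+H$, then
\[
 \Q(y_0,-qe_n,Y)-k^2\Q(x_0,-qe_n,X)
 \leq(k-1)^2q^\gamma\Bigl(\frac{Ah''(d_0)}{q}+\frac{(N-1)B}{d_0}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\chi(\ell)=1+(k-1)\ell/d_0$. Then $\rho(k\tau e_i,\tau e_i)$ is the length of $\exp_\alpha(\tau\chi e_i)$. For $i=n$ this length is $d_0+(k-1)\tau$. For $i<n$ its first variation vanishes and its second variation is the index form of $\chi e_i$. Hence
\[
 H_{nn}=(k-1)^2h''(d_0),\qquad
 \sum_{i<n}H_{ii}=q\int_0^{d_0}\bigl((n-1)\chi'^2-\chi^2\Ric(e_n,e_n)\bigr)\,d\ell .
\]
Write $f'$ and $f''$ for the derivatives of $f\circ\alpha$. The left-hand side in the lemma is at most
\[
 q^{\gamma-1}\Bigl(AH_{nn}+B\sum_{i<n}H_{ii}\Bigr)-Bq^\gamma\bigl[\chi^2f'\bigr]_0^{d_0}.
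\]
If $B=0$, we are done. Otherwise \eqref{eq:curv} gives
\[
 \chi^2\Ric(e_n,e_n)+(\chi^2f')'
 \geq\frac{\chi^2f'^2}{N-n}+2\chi\chi'f'\geq-(N-n)\chi'^2,
\]
where the middle expression is read as zero when $N=n$. It remains to integrate, using $\int_0^{d_0}\chi'^2\,d\ell=(k-1)^2/d_0$.
\end{proof}

\subsection{Comparison on closed manifolds}\label{sub:manifold}

Fix $\beta=3+\frac1\gamma$. A test at $(x_0,t_0)$ is \emph{flat} if it has the form $a(t)+\mu\,d(x,x_0)^\beta$ with $\mu\in\R$. An upper semicontinuous function is a subsolution of $u_t=\Q[u]$ if its upper tests $\phi$ satisfy
\[
 \phi_t\leq\Q[\phi]\quad\text{when }\nabla\phi\neq0,\qquad\qquad
 \phi_t\leq0\quad\text{when $\phi$ is flat}.
\]
Supersolutions are again defined symmetrically. This way of restricting the tests at critical points goes back to~\cite{IS,OS}. A flat test has zero gradient and Hessian, and $\beta>1+\frac1\gamma$. Thus, for every $\gamma>0$, a solution in the sense of \cite[Section~2.1]{JL} is a solution in our sense.

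The next lemma is proved by the usual doubling argument, which for $\gamma<1$ also appears in \cite[Lemma~2.2]{JL}. We use the theorem on sums \cite[Theorem~3.2]{CIL} in the following form. Suppose that $w_1,w_2$ are upper semicontinuous on open subsets of Euclidean space, that $\Psi$ is $C^2$, and that $w_1(z_1)+w_2(z_2)-\Psi(z_1,z_2)$ has a local maximum. Then, at that point and for each $\delta>0$, there are closed superjets $(D_{z_i}\Psi,S_i)\in\overline J^{2,+}w_i$ with $\operatorname{diag}(S_1,S_2)\leq D^2\Psi+\delta I$.

\begin{lemma}\label{lem:comparison}
Let $u_1$ be bounded and upper semicontinuous, and $u_2$ continuous, on $M\times[0,b]$. Suppose they are a subsolution and a supersolution of $u_t=\Q[u]$ on $M\times(0,b)$. If $u_1\leq u_2$ at $t=0$, then $u_1\leq u_2$ on $M\times[0,b)$.
\end{lemma}

\begin{proof}
If not, then $u_1-u_2-\frac{\eta}{b-t}$ is positive somewhere for some $\eta>0$. Let $(x_0,t_0,y_0,s_0)$ maximize $u_1(y,s)-u_2(x,t)-\Psi$, where
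\[
 \Psi=\mu\,d(x,y)^\beta+\mu(t-s)^2+\frac{\eta}{b-t}.
\]
The maximum has a positive lower bound independent of $\mu>0$. As $\mu\to\infty$, every limit of maximizers therefore has the form $(\bar x,\bar t,\bar x,\bar t)$, with $\bar t<b$ and $u_1(\bar x,\bar t)>u_2(\bar x,\bar t)$. In particular $\bar t>0$, so we may fix $\mu$ with $s_0,t_0\in(0,b)$. Note that $\Psi_s+\Psi_t=\eta(b-t_0)^{-2}>0$.

If $x_0=y_0$, fixing either point gives a flat test at the other. Then $\Psi_s\leq0$ and $-\Psi_t\geq0$, which is impossible.

If $x_0\neq y_0$, replace $d$ by $\rho$, which preserves the local maximum by \eqref{eq:rho}. Apply the theorem on sums to $u_1$ and $-u_2$ in the variables $(\zeta,s)$ and $(\xi,t)$. Let $Y$ and $-X$ be the spatial blocks of $S_1$ and $S_2$. In the notation of Lemma~\ref{lem:variation}, with $k=1$ and $h(\ell)=\mu\ell^\beta$, we have $Y-2\delta I\leq X+H$. The operator is continuous at nonzero gradients, so the viscosity inequalities pass to these closed jets:
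\[
 \Psi_s\leq\Q(y_0,-qe_n,Y),\qquad -\Psi_t\geq\Q(x_0,-qe_n,X).
\]
Lemma~\ref{lem:variation} now gives $\Psi_s+\Psi_t\leq2\delta q^{\gamma-1}(A+(n-1)B)$, which is false for small $\delta$.
\end{proof}

\section{Uniformly parabolic equations on flat spaces}\label{sec:flat}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
It suffices to treat $\R^n$: a solution on a torus lifts to a periodic solution, and any two points have lifts realizing their distance. We may also replace $u(x,t)$ by $u(x,t+a)$ and let $a\downarrow0$ in \eqref{eq:harnack} at the end. So assume that $u$ is positive, bounded, and continuous on $\R^n\times[0,b]$.

Fix $\varepsilon>0$. For $0<t\leq b$, set
\[
 \sigma(t)=\frac{t}{1+\varepsilon t},\qquad
 E(x,y,t)=\frac{|x-y|^2}{4\lambda(t-\sigma(t))}+C\log\frac{t}{\sigma(t)},
\]
and
\[
 w(x,t)=\sup_{y\in\R^n}u(y,\sigma(t))\,e^{-E(x,y,t)} .
\]
Then $0<w\leq\sup u$, and the supremum is attained. Comparing a maximizer $y$ with the choice $y=x$ gives
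\[
 (1+\varepsilon t)^{-C}u(x,\sigma)\leq w(x,t)\leq u(y,\sigma),\qquad
 |x-y|^2\leq4\lambda t\log\frac{\sup u}{u(x,\sigma)} .
\]
Thus maximizers stay locally bounded, and $|x-y|\to0$ locally uniformly as $t\downarrow0$. It follows that $w$ is continuous and extends continuously to $t=0$, with $w(\cdot,0)=u(\cdot,0)$.

\smallskip
\noindent\emph{The function $w$ is a subsolution.}
By homogeneity, $e^\varphi$ satisfies the subsolution inequality exactly when $\varphi_t\leq F(D^2\varphi+D\varphi\otimes D\varphi)$. Let $e^\varphi$ be an upper test for $w$ at $(x_0,t_0)$, and let $y_0$ be a maximizer there. For $(x,t)$ near $(x_0,t_0)$ and all $y$,
\begin{equation}\label{eq:touch}
 \log u(y,\sigma(t))\leq\varphi(x,t)+E(x,y,t),
\end{equation}
with equality at $(x_0,y_0,t_0)$. Put $s_0=\sigma(t_0)$ and $k=t_0/s_0>1$, so that $\sigma'(t_0)=k^{-2}$. Varying $x$ alone in \eqref{eq:touch} gives
\[
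 p:=D\varphi(x_0,t_0)=\frac{y_0-x_0}{2\lambda(t_0-s_0)} .
\]
Now let $x$ move $k$ times as fast as $y$. That is, define $\psi$ near $(y_0,s_0)$ by
\[
 \psi(y,\sigma(t))=\varphi(x,t)+E(x,y,t),\qquad x=x_0+k(y-y_0).
\]
By \eqref{eq:touch}, $e^\psi$ is an upper test for $u$ at $(y_0,s_0)$. Since $t_0-s_0=(k-1)s_0$, the chain rule gives
\begin{align*}
 D\psi&=kp-(k-1)p=p,\\
 D^2\psi&=k^2D^2\varphi+\frac{k-1}{2\lambda s_0}I,\\
 \psi_s&=k^2\varphi_t-\lambda(k^2-1)|p|^2+C\,\frac{k-1}{s_0}.
\end{align*}
The subsolution inequality for $u$ and the upper bound in \eqref{eq:structure} yield
\[
 \psi_s\leq F(D^2\psi+p\otimes p)
 \leq F(k^2D^2\varphi+p\otimes p)+C\,\frac{k-1}{s_0}.
\]
The terms containing $C$ cancel. The lower bound in \eqref{eq:structure} and homogeneity then give
\[
 k^2\varphi_t\leq F(k^2D^2\varphi+p\otimes p)+\lambda(k^2-1)|p|^2
 \leq k^2F(D^2\varphi+p\otimes p),
\]
as required.

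\smallskip
\noindent\emph{Comparison.}
For $\eta>0$, the function $w-\eta(|x|^2+2n\Lambda t)$ is also a subsolution, because $F(X+2\eta I)\leq F(X)+2n\Lambda\eta$. It is at most $u$ at $t=0$, and it is negative on the boundary of every sufficiently large ball centered at the origin. Lemma~\ref{lem:ball} shows that it is at most $u$ for $t<b$. Letting $\eta\downarrow0$ gives $w\leq u$. Given $0<s<t<b$, the choice $\varepsilon=\frac1s-\frac1t$ turns this into \eqref{eq:harnack}.

\smallskip
\noindent\emph{The differential inequality.}
Suppose that $\varphi\in C^1$ touches $\log u$ from below at $(x,t)$, and let $p=D\varphi(x,t)$. For small $h>0$, \eqref{eq:harnack} implies
\[
 0\leq\varphi(x,t)-\varphi(x+2\lambda hp,t-h)+C\log\frac{t}{t-h}+\lambda h|p|^2 .
\]
The right-hand side is $h\bigl(\varphi_t-\lambda|p|^2+\frac Ct\bigr)+o(h)$, which proves \eqref{eq:diff}.
\end{proof}

\begin{remark}\label{rem:appell}
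For the heat equation, the substitution $y=z+\frac{x-z}{1+\varepsilon t}$ shows that $w$ is the supremum over $z\in\R^n$ of
\[
 (1+\varepsilon t)^{-\frac n2}
 \exp\Bigl(-\frac{\varepsilon|x-z|^2}{4(1+\varepsilon t)}\Bigr)
 \,u\Bigl(z+\frac{x-z}{1+\varepsilon t},\frac{t}{1+\varepsilon t}\Bigr).
\]
These are Appell transforms of $u$, so each one is a solution. For nonlinear $F$ this symmetry is lost. The proof shows that the supremum remains a subsolution, because the two logarithmic gradients agree at a maximizer.
\end{remark}

\section{Isotropic diffusion on weighted manifolds}\label{sec:iso}

When $\gamma\neq1$, the diffusion coefficient in the equation for the pressure $\Phi(u)$ depends on the solution. We therefore maximize over the earlier time as well. Test functions then satisfy a Hamilton-Jacobi equation at both endpoints, and only the sign of that coefficient matters.

Let $\phi>0$ be $C^2$ with $\nabla\phi\neq0$, and put $U=t^\kappa\phi$ and $\varphi=\Phi(U)$. Since $\Phi'(z)=z^{-1/\gamma}$, we have $\Q[U]=U\Q[\varphi]+\frac A\gamma U^{1/\gamma}|\nabla\varphi|^{\gamma+1}$. Together with $t^\kappa\Q[\phi]=t^{r-1}\Q[U]$, this gives
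\begin{equation}\label{eq:chain}
 t^\kappa U^{-\frac1\gamma}\bigl(\phi_t-\Q[\phi]\bigr)
 =\varphi_t-\frac A\gamma t^{r-1}|\nabla\varphi|^{\gamma+1}
 -t^{r-1}U^\theta\Bigl(\Q[\varphi]+\frac{\kappa}{t^r}\Bigr).
\end{equation}
So at a point where $\varphi_t=\frac A\gamma t^{r-1}|\nabla\varphi|^{\gamma+1}$,
\begin{equation}\label{eq:equiv}
 \phi_t\leq\Q[\phi]\quad\Longleftrightarrow\quad\Q[\varphi]\geq-\frac{\kappa}{t^r}.
\end{equation}
The cost is adapted to this condition. If $q=\partial_\ell c$, then $\nu r=A(\gamma+1)/\gamma$ gives
\begin{equation}\label{eq:cost}
 q^\gamma=\frac{\ell}{\nu(t^r-s^r)},\qquad
 -c_t=\frac A\gamma t^{r-1}q^{\gamma+1},\qquad
 c_s=\frac A\gamma s^{r-1}q^{\gamma+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Fix $b<T$, and let $u_->0$ and $u_+$ be the minimum and maximum of $u$ on $M\times[0,b]$. Set $W=\Phi(t^\kappa u)$, where $\Phi(0)$ means $\Phi(0+)\in\{0,-\infty\}$. Extend $c$ by $c(0,t,t)=0$ and $c(\ell,t,t)=+\infty$ for $\ell>0$. For $0<t\leq b$, define $w$ by
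\begin{equation}\label{eq:envelope}
 \Phi\bigl(t^\kappa w(x,t)\bigr)
 =\max_{y\in M,\ 0\leq s\leq t}\bigl\{W(y,s)-c(d(x,y),s,t)\bigr\}.
\end{equation}
The expression in braces is upper semicontinuous in $(x,t,y,s)$. By compactness, the maximum is attained and is upper semicontinuous in $(x,t)$. It lies between $W(x,t)$ and $\Phi(t^\kappa u_+)$. Thus $w$ is well defined and upper semicontinuous, and $u\leq w\leq u_+$. We must show that $w\leq u$.

A maximizer $(y,s)$ has $s>0$, since $\Phi(0)<W(x,t)$. It also satisfies
\[
 \Phi(t^\kappa u(x,t))\leq\Phi(t^\kappa w(x,t))\leq\Phi(t^\kappa u(y,s))-c(d(x,y),0,t).
\]
Hence $u(x,t)\leq w(x,t)\leq u(y,s)$ and $c(d(x,y),0,t)\leq t^{\theta\kappa}(\Phi(u_+)-\Phi(u_-))$. Because $r+\gamma\theta\kappa=1$, the second inequality bounds $d(x,y)^{\gamma+1}$ by a constant multiple of $t$. Therefore $w(\cdot,t)\to u(\cdot,0)$ uniformly as $t\downarrow0$, and we set $w(\cdot,0)=u(\cdot,0)$.

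\smallskip
\noindent\emph{The function $w$ is a subsolution.}
Let $\phi$ be an upper test for $w$ at $(x_0,t_0)$. If $w=u$ at this point, then $\phi$ is an upper test for $u$, and there is nothing to prove. Otherwise a maximizer $(y_0,s_0)$ has $0<s_0<t_0$. With $\varphi=\Phi(t^\kappa\phi)$, we have
\begin{equation}\label{eq:touch2}
 W(y,s)\leq\varphi(x,t)+c(d(x,y),s,t)
\end{equation}
near $(x_0,t_0,y_0,s_0)$, with equality at that point.

Suppose that $x_0=y_0$. Since $c$ vanishes at $\ell=0$ and is $o(\ell)$ there, varying $x$ and $t$ in \eqref{eq:touch2} gives $\nabla\varphi=0$ and $\varphi_t=0$. Hence $\nabla\phi=0$ and $\phi_t=-\kappa\phi/t_0<0$, so the subsolution condition holds.

Suppose that $x_0\neq y_0$, and use the notation of subsection~\ref{sub:variation}. By \eqref{eq:rho}, we may replace $d$ by $\rho$ in \eqref{eq:touch2}. Let $h(\ell)=c(\ell,s_0,t_0)$ and $q=h'(d_0)>0$. Varying $x$ and $t$, and using \eqref{eq:cost}, we find
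\[
 \nabla\varphi=-qe_n,\qquad \varphi_t=\frac A\gamma t_0^{r-1}q^{\gamma+1}.
\]
In particular, $\phi$ is not flat. Put $k=t_0^r/s_0^r$ and
\[
 \psi(\exp_{y_0}\zeta,s)=\varphi(\exp_{x_0}k\zeta,t_0)+c(\rho(k\zeta,\zeta),s,t_0).
\]
Then $\psi$ touches $W$ from above at $(y_0,s_0)$, and at that point
\[
 \nabla\psi=-qe_n,\qquad
 \psi_s=\frac A\gamma s_0^{r-1}q^{\gamma+1},\qquad
 \nabla^2\psi=k^2\nabla^2\varphi+H .
\]
Since $s^{-\kappa}\Phi^{-1}(\psi)$ is an upper test for $u$, \eqref{eq:equiv} gives $\Q[\psi]\geq-\kappa/s_0^r$. Next, $h''(d_0)=q/(\gamma d_0)$, so Lemma~\ref{lem:variation} and \eqref{eq:cost} give
\[
 \Q[\psi]-k^2\Q[\varphi]
 \leq(k-1)^2\,\frac{q^\gamma}{d_0}\,\nu\kappa
 =\frac{\kappa(k-1)^2}{t_0^r-s_0^r}=\frac{\kappa(k-1)}{s_0^r}.
\]
Consequently $\Q[\varphi]\geq-\kappa/(ks_0^r)=-\kappa/t_0^r$. By \eqref{eq:equiv} again, $\phi_t\leq\Q[\phi]$.

Lemma~\ref{lem:comparison} now gives $w\leq u$ on $M\times[0,b)$. Since $b<T$ was arbitrary, this proves \eqref{eq:iso-harnack}.

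\smallskip
\noindent\emph{The differential inequality.}
Let $\varphi\in C^1$ touch $W$ from below at $(x,t)$. Use \eqref{eq:iso-harnack} with $s=t-\tau$ and $y=\exp_x(\tau\xi)$, divide by $\tau$, and let $\tau\downarrow0$. We obtain
\[
 \varphi_t-\langle\nabla\varphi,\xi\rangle
 +\frac{\gamma}{\gamma+1}(\nu rt^{r-1})^{-\frac1\gamma}|\xi|^{1+\frac1\gamma}\geq0 .
\]
Choose $\xi=\nu rt^{r-1}|\nabla\varphi|^{\gamma-1}\nabla\varphi$, with $\xi=0$ if $\nabla\varphi=0$. This gives $\varphi_t\geq\frac A\gamma t^{r-1}|\nabla\varphi|^{\gamma+1}$. Now $W=t^{\theta\kappa}v$ if $\gamma\neq1$, and $W=v+\kappa\log t$ if $\gamma=1$. Since $r-1=-\gamma\theta\kappa$, the last inequality becomes \eqref{eq:iso-diff} in both cases. Finally, where $u$ is $C^2$ with $\nabla u\neq0$, the chain rule gives $v_t=u^\theta\Q[v]+\frac A\gamma|\nabla v|^{\gamma+1}$. There the left-hand side of \eqref{eq:iso-diff} equals $u^\theta\bigl(\Q[v]+\frac\kappa t\bigr)$.
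\end{proof}

\end{document}
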